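\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}
\newcommand{\GDoF}{\mathsf{GDoF}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Csym}{C_{\mathrm{sym}}}
\newcommand{\Ct}{\tilde{C}_{\mathrm{sym}}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the Feedback Capacity of the Symmetric $K$-User\\
Interference Channel: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mohajer, Tandon, and Poor found the generalized degrees of freedom of the
fully connected symmetric $K$-user Gaussian interference channel with
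feedback. They also found its symmetric capacity to within a gap depending
only on $K$, provided that $\SNR$ and $\INR$ differ by a factor of at least
two. A short proof of both results is given here. The channel matrix is a
linear combination of the identity and a reflection, and as a result one
round of amplify-and-forward splits the network into $K$ point-to-point
channels. This single scheme suffices for negligible, weak, and strong
interference, with no lattice codes, message splitting, or interference
decoding. One converse covers local and global feedback. Both constants
improve, and the gap drops from $O(K)$ to $O(\log K)$ bits.
\end{abstract}

\section{Introduction}

When several transmitter--receiver pairs share a wireless medium, each
receiver hears signals meant for the others. The capacity of such a network
is unknown in general, even for two pairs, but it can often be approximated.
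Etkin, Tse, and Wang \cite{ETW} did so to within one bit for the $2$-user
Gaussian interference channel. Jafar and Vishwanath \cite{JV} found the
generalized degrees of freedom ($\GDoF$) of the symmetric $K$-user channel.

Feedback strategies for Gaussian interference networks go back to Kramer
\cite{Kramer}. Suh and Tse \cite{ST} found the symmetric feedback capacity of
the $2$-user channel to within one bit, and Mohajer, Tandon, and Poor
\cite{MTP} obtained an approximation for the fully connected symmetric
network with $K$ users. The proof in \cite{MTP} uses three coding schemes.
Negligible interference is treated as noise, and strong interference is
forwarded and zero-forced. Weak interference is the hard case. There, each
message is split into three parts, one part is encoded with a dithered nested
lattice code, and both transmitters and receivers decode a sum of lattice
points. Lattice codes are also the basis of the work of Ashraphijuo,
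Aggarwal, and Wang \cite{AAW} on rate-limited feedback. Truong and Yamamoto
\cite{TY} reached the optimal $\GDoF$ without lattices. Their time-varying
code combines posterior matching with modulation by a Hadamard matrix of
order $K$, and its analysis follows the eigenvalues of the input covariance
through a recursion.

In this paper we show that the weak interference regime needs no scheme of
its own. The channel matrix has the form $pI+rQ$, where $Q$ is a reflection,
so that
\[
(pI+rQ)(rQ-pI)=(r^2-p^2)I .
\]
Feedback lets the transmitters apply $rQ$ to their signals, and the identity
then removes all interference in two channel uses. The resulting rate is
within a constant of capacity in all three regimes. Apart from this identity,
we need only the point-to-point Gaussian coding theorem, Fano's inequality,
and the maximum entropy property of the Gaussian law.

The ingredients have close precedents. For $K=2$, Suh and Tse
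\cite[Sec.~III]{ST} treat weak interference by amplify-and-forward without
message splitting, using Alamouti's construction. Two-slot linear alignment
was studied by Papailiopoulos, Suh, and Dimakis \cite{PSD} with global
feedback, and by Ntranos \emph{et al.} \cite{NCNC} for three users with local
feedback. Closest of all is the strong interference scheme of
\cite[Sec.~V-B]{MTP}, from which ours differs only in its coefficients. What
we add is the observation that a scheme of this type proves the entire direct
part for every $K$, and the reflection form that makes its analysis
immediate. Our converse is the $2$-user argument of \cite{ST}, applied after
grouping $K-1$ terminals together in the manner of Cadambe and Jafar
\cite{CJ}. It dispenses with the genie-supplied noise differences of
\cite{MTP}, and with the separate induction used there for global feedback.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:results} states
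the theorems. The coding scheme and the upper bound appear in
Sections~\ref{sec:ach} and~\ref{sec:ub}. Section~\ref{sec:gdof} deduces the
$\GDoF$, and Section~\ref{sec:con} concludes. A routine normalization of
point-to-point codes is left to the Appendix.

\section{Problem Statement}
\label{sec:model}

Let $K\ge2$, $a=\sqrt{\SNR}$, and $b=\sqrt{\INR}$. Logarithms are in base
$2$. At time $t$, the vector $\bx_t=(x_{1t},\dots,x_{Kt})$ of real inputs
produces the vector of outputs
\begin{align}
\by_t=H\bx_t+\bz_t,\qquad H=(a-b)I+bJ,
\end{align}
where $J$ is the $K\times K$ all-ones matrix. The noises $z_{kt}$ are i.i.d.\
$\mathcal N(0,1)$ and independent of the messages. Thus each direct link has
gain $a$, each cross link has gain $b$, and each row of $H$ sums to
\[
\lambda=a+(K-1)b .
\]

A code of length $T$ and symmetric rate $R$ carries independent uniform
messages $W_1,\dots,W_K$, each taking $\lceil2^{TR}\rceil$ values. We write
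$y_k^{t}=(y_{k1},\dots,y_{kt})$ and $W_{[i:K]}=(W_i,\dots,W_K)$. Under
\emph{local feedback}, $x_{kt}$ is a function of $(W_k,y_k^{t-1})$. Under
\emph{global feedback}, it is a function of $(W_k,\by^{t-1})$. Receiver $k$
estimates $W_k$ from $y_k^T$. Each input has power at most one, either per
symbol or on average: our scheme satisfies $\E[x_{kt}^2]\le1$ for every $t$,
while our upper bounds use only $\frac1T\sum_t\E[x_{kt}^2]\le1$.

The symmetric capacity $\Csym$ is the supremum of the rates $R$ for which all
$K$ error probabilities can be made to vanish as $T\to\infty$. For
$\alpha\ge0$, consider a sequence of channels with $\SNR\to\infty$ and
$\log\INR/\log\SNR\to\alpha$. The per-user $\GDoF$ is
\begin{align}
d_{\mathrm{FB}}(\alpha)=\lim\frac{\Csym}{\frac12\log\SNR},
\label{eq:gdof}
\end{align}
and it is \emph{well-defined} if all such sequences give the same limit.

\section{Main Results}
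\label{sec:results}

Both theorems hold under local feedback and under global feedback.

\begin{thm}
\label{thm:gdof}
For every $K\ge2$,
\[
d_{\mathrm{FB}}(\alpha)=
\begin{cases}
1-\frac{\alpha}{2}, & 0\le\alpha<1,\\[2pt]
\frac{\alpha}{2}, & \alpha>1.
\end{cases}
\]
For $\alpha=1$, all limit points of the ratio in \eqref{eq:gdof} lie in
$[\frac1K,\frac12]$. The limit is $\frac1K$ when $\INR=\SNR$, and $\frac12$
when $\INR=2\,\SNR$. In particular, $d_{\mathrm{FB}}(1)$ is not well-defined
for $K\ge3$.
\end{thm}

This is \cite[Theorem~1]{MTP}. The statement there about $\alpha=1$ is to be
read with $K\ge3$, since the two endpoints agree for $K=2$. The theorem rests
on the following approximation at finite $\SNR$.

\begin{thm}
\label{thm:cap}
Let
\begin{align}
\Ct=\frac14\log(1+\SNR+\INR)+\frac14\log\left(1+\frac{\SNR}{1+\INR}\right)
=\frac14\log\frac{(1+a^2+b^2)^2}{1+b^2}.
\label{eq:Ct}
\end{align}
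If $\INR/\SNR\notin(\frac12,2)$, then
\begin{align}
\Csym\ge\Ct-\tfrac14\log(5K^2).
\label{eq:lower}
\end{align}
For all $\SNR$ and $\INR$,
\begin{align}
\Csym\le\Ct+\tfrac14\log(K-1)+\tfrac12\log K.
\label{eq:upper}
\end{align}
\end{thm}

The bounds of \cite[Theorem~3]{MTP} have $16K^2(K+1)$ in place of $5K^2$, and
$\frac14(K-1)$ in place of $\frac14\log(K-1)$. Theorem~\ref{thm:cap}
therefore contains that result with strictly smaller constants, as well as
its global feedback version \cite[Theorem~6]{MTP}.

\section{The Gaussian Network: One Coding Scheme for All Regimes}
\label{sec:ach}

This section proves \eqref{eq:lower} using only local feedback. We use
Shannon's coding theorem in the following form (see the Appendix). On a
memoryless channel $u\mapsto cu+\mathcal N(0,N)$, every rate below
$\frac12\log(1+c^2/N)$ is achieved by codes in which, for a uniform message,
each transmitted symbol has mean zero and variance at most one.

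Define
\[
Q=\frac2KJ-I,\qquad r=\frac{Kb}{2},\qquad p=a-b+r,\qquad
\sigma=\sqrt{1+r^2}.
\]
Since $J^2=KJ$, we have
\[
H=pI+rQ,\qquad Q^2=I .
\]
As $Q$ is symmetric, its rows are unit vectors.

\paragraph*{Encoding}
We use two blocks of equal length. In the first, each transmitter sends the
point-to-point codeword of its message. Fix a position in the block. Let
$\bu$ be the vector of the $K$ code symbols in that position, so that the
output is $\by=H\bu+\bz$. Primes refer to the same position in the second
block. Transmitter $k$ knows $u_k$ and learns $y_k$ by feedback, and it sends
$x'_k=(y_k-pu_k)/\sigma$. In vector form,
\[
\sigma\bx'=rQ\bu+\bz .
\]
The $u_i$ are independent, with mean zero and variance at most one, so
$\E[(x'_k)^2]\le(r^2+1)/\sigma^2=1$.

\paragraph*{Decoding}
Receiver $k$ computes $\sigma y'_k-py_k$, which is the $k$th entry of
\begin{align}
\sigma\by'-p\by
&=(pI+rQ)(rQ\bu+\bz)+\sigma\bz'-p\big((pI+rQ)\bu+\bz\big)\nonumber\\
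&=(r^2-p^2)\,\bu+rQ\bz+\sigma\bz' .
\label{eq:eff}
\end{align}
This entry is $(r^2-p^2)u_k$ plus Gaussian noise of variance
$r^2+\sigma^2=1+K^2b^2/2$. The noise is independent of the messages and
i.i.d.\ across positions, so receiver $k$ can apply its point-to-point
decoder. Since $p-r=a-b$ and $p+r=\lambda$, and each code symbol takes two
channel uses, we obtain for all $a$ and $b$
\begin{align}
\Csym\ge\frac14\log\left(1+\frac{(a-b)^2\lambda^2}{1+K^2b^2/2}\right).
\label{eq:rate}
\end{align}

\paragraph*{The Gap}
Put $s=a^2+b^2$. The hypothesis $\INR/\SNR\notin(\frac12,2)$ says that
$|a^2-b^2|\ge s/3$. Since $\lambda\ge a+b$, it gives $|a-b|\lambda\ge s/3$.
Hence
\begin{align}
1+\frac{(a-b)^2\lambda^2}{1+K^2b^2/2}
\ \ge\ \frac{1+s^2/9}{\frac{K^2}{2}(1+b^2)}
\ \ge\ \frac{(1+s)^2}{5K^2(1+b^2)},
\label{eq:gap}
\end{align}
where the last step is the Cauchy--Schwarz inequality
$(1+s)^2\le(1+9)(1+s^2/9)$. Together, \eqref{eq:Ct}, \eqref{eq:rate}, and
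\eqref{eq:gap} prove \eqref{eq:lower}.

\begin{remark}
If we assume only that $|\SNR-\INR|\ge\delta(\SNR+\INR)$ for some
$\delta>0$, the same computation proves \eqref{eq:lower} with
$(1+\delta^{-2})/2$ in place of $5$.
\end{remark}

\begin{remark}
Under weak interference, the scheme of \cite{MTP} sends a fresh message in
the second block. Equation \eqref{eq:eff} shows why none is needed. When
$a\gg b\ge1$ and $K$ is fixed, the forwarded signal cancels most of the
first-block noise along with the interference. The effective signal-to-noise
ratio is then of order $\SNR^2/\INR$, so one codeword can carry the
information of both blocks.
\end{remark}

\section{The Gaussian Network: An Upper Bound under Global Feedback}
\label{sec:ub}

This section proves \eqref{eq:upper} under global feedback, and hence also
under local feedback. Let $h_0=\frac12\log(2\pi e)$. We use the maximum
entropy bound in the following standard form.

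\begin{lm}
\label{lm:maxent}
Let $\bg\in\mathbb R^m$. For $t=1,\dots,T$, let $\bn_t\sim\mathcal N(0,I_m)$
be independent of the scalar random variable $\xi_t$. If
$\frac1T\sum_t\E[\xi_t^2]\le P$, then
\[
\sum_{t=1}^T h(\bg\xi_t+\bn_t)\le\frac T2\log\big(1+P\|\bg\|^2\big)+Tmh_0 .
\]
\end{lm}

\begin{proof}
The covariance matrix $I_m+\mathrm{Var}(\xi_t)\bg\bg^{\top}$ has determinant
$1+\mathrm{Var}(\xi_t)\|\bg\|^2$. A Gaussian vector has the largest entropy
for a given covariance \cite[Ch.~8]{CT}, and the logarithm is concave.
\end{proof}

The messages and $\by^{t-1}$ determine $\bx_t$, and they are independent of
$\bz_t$. The chain rule therefore gives
\begin{align}
h(\by^T\mid W_{[1:K]})=\sum_{t=1}^T h(\bz_t)=TKh_0 .
\label{eq:noise}
\end{align}
All entropies below are finite, because each output has finite variance and
contains its own fresh Gaussian noise.

Let $R$ be achievable, and let $\bv_t=(y_{1t},y_{3t},\dots,y_{Kt})$ collect
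all outputs except $y_{2t}$. By Fano's inequality, for some $\epsilon_T\to0$,
\begin{align}
T(2R-\epsilon_T)
&\le I(W_2;y_2^T)+I(W_1;y_1^T)\nonumber\\
&\stackrel{(a)}{\le} I(W_{[2:K]};y_2^T)+I(W_1;\by^T\mid W_{[2:K]})\nonumber\\
&\stackrel{(b)}{=} h(y_2^T)+h(\bv^T\mid y_2^T,W_{[2:K]})-TKh_0\nonumber\\
&\stackrel{(c)}{\le}\sum_{t=1}^T h(y_{2t})
 +\sum_{t=1}^T h(\bv_t\mid y_{2t},\by^{t-1},W_{[2:K]})-TKh_0 .
\label{eq:chain}
\end{align}
Step $(a)$ uses the independence of the messages. Step $(b)$ uses
\eqref{eq:noise} and
$h(\by^T\mid W_{[2:K]})-h(y_2^T\mid W_{[2:K]})=h(\bv^T\mid y_2^T,W_{[2:K]})$.
Step $(c)$ applies the chain rule and drops some conditioning.

For the first sum in \eqref{eq:chain}, Minkowski's inequality shows that
$ax_{2t}+b\sum_{i\ne2}x_{it}$ has average power at most $\lambda^2$.
Lemma~\ref{lm:maxent} with $m=1$ bounds this sum by
$\frac T2\log(1+\lambda^2)+Th_0$.

In the second sum, the conditioning determines $x_{2t},\dots,x_{Kt}$, and
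hence also $bx_{1t}+z_{2t}$. Removing the known inputs from $\bv_t$ leaves
$\bg x_{1t}+\bn_t$, where
\[
\bg=(a,b,\dots,b)\in\mathbb R^{K-1},\qquad
\bn_t=(z_{1t},z_{3t},\dots,z_{Kt}).
\]
Subtracting the known vector $\frac{b}{1+b^2}(bx_{1t}+z_{2t})\,\bg$ then
leaves $\bg\xi_t+\bn_t$, where
\[
\xi_t=\frac{x_{1t}-bz_{2t}}{1+b^2}.
\]
The $t$th term is therefore at most $h(\bg\xi_t+\bn_t)$. Since $x_{1t}$,
$z_{2t}$, and $\bn_t$ are independent, Lemma~\ref{lm:maxent} applies with
$m=K-1$, $P=1/(1+b^2)$, and $\|\bg\|^2=a^2+(K-2)b^2$.

When both bounds are put into \eqref{eq:chain}, the multiples of $h_0$
cancel. Letting $T\to\infty$, we get
\begin{align}
\Csym\le\frac14\log(1+\lambda^2)+\frac14\log\frac{1+a^2+(K-1)b^2}{1+b^2}.
\end{align}
Finally, $\lambda\le K\max(a,b)$ gives $1+\lambda^2\le K^2(1+a^2+b^2)$, and
the last numerator is at most $(K-1)(1+a^2+b^2)$. This proves
\eqref{eq:upper} and completes the proof of Theorem~\ref{thm:cap}.

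\section{The Generalized Degrees of Freedom}
\label{sec:gdof}

We now deduce Theorem~\ref{thm:gdof}. Take any sequence of channels with
$\SNR\to\infty$ and $\log\INR/\log\SNR\to\alpha$. By \eqref{eq:Ct},
\begin{align}
\frac{\Ct}{\frac12\log\SNR}
=\frac{\log(1+\SNR+\INR)-\frac12\log(1+\INR)}{\log\SNR}
\longrightarrow\max(1,\alpha)-\frac\alpha2 .
\label{eq:limit}
\end{align}
If $\alpha\neq1$, then $\INR/\SNR$ tends to $0$ or to $\infty$. Both bounds
of Theorem~\ref{thm:cap} eventually apply, and \eqref{eq:limit} is the
claimed value of $d_{\mathrm{FB}}(\alpha)$.

Now let $\alpha=1$. By \eqref{eq:upper} and \eqref{eq:limit}, every limit
point in \eqref{eq:gdof} is at most $\frac12$. Time-sharing gives
$\Csym\ge\frac1{2K}\log(1+\SNR)$, so every limit point is at least $\frac1K$.
If $\INR=2\,\SNR$, then \eqref{eq:lower} applies and the limit is $\frac12$.
If $\INR=\SNR$, then $\by_t=\mathbf 1\xi_t+\bz_t$, where $\mathbf 1$ is the
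all-ones vector and $\xi_t=a\sum_ix_{it}$ has average power at most
$K^2\SNR$. Fano's inequality, \eqref{eq:noise}, and Lemma~\ref{lm:maxent}
give
\[
T(KR-\epsilon_T)\le I(W_{[1:K]};\by^T)\le\sum_{t=1}^Th(\by_t)-TKh_0
\le\frac T2\log(1+K^3\SNR),
\]
so the limit is $\frac1K$. This completes the proof of
Theorem~\ref{thm:gdof}.

\section{Conclusion}
\label{sec:con}

The $\GDoF$ and the approximate symmetric feedback capacity of the fully
connected $K$-user channel follow from the identity \eqref{eq:eff} and the
chain of inequalities \eqref{eq:chain}. Ordinary point-to-point codes with
one round of linear feedback come within $\frac14\log\big(5K^4(K-1)\big)$
bits of capacity, even when that capacity is computed with global feedback.
As in \cite{MTP}, this guarantee is for $\INR/\SNR\notin(\frac12,2)$. The
deterministic models of \cite{MTP} and the secrecy property of its lattice
scheme are separate results, which we neither use nor reprove.

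\appendix[Normalization of Point-to-Point Codes]

Fix $0<\rho<\frac12\log(1+c^2/N)$, and choose $\epsilon\in(0,1)$ such that
$\rho<\frac12\log(1+(1-\epsilon)c^2/N)$. Draw $M=\lceil2^{L\rho}\rceil$
codewords of length $L$ with i.i.d.\ $\mathcal N(0,1-\epsilon)$ entries. By
the random coding theorem for the Gaussian channel \cite[Ch.~9]{CT}, the
expected error probability on $u\mapsto cu+\mathcal N(0,N)$ tends to zero as
$L\to\infty$. By Chebyshev's inequality and the union bound, the probability
that the $M$ symbols in some position have mean square above one is at most
$2L/(\epsilon^2M)$, which also tends to zero. Hence there are deterministic
codebooks with vanishing error probability and mean square at most one in
every position. Subtract the average codeword from each codeword. This centers
every position and does not increase its mean square. The error probability
is unchanged, because the receiver can undo the shift.

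\end{document}
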